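# Cleft extensions over arbitrary bialgebroids, and a Hopf algebroid with a non-reversible comodule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Schauenburg proved that cleft extensions, anti-Galois extensions with a normal basis, and crossed products with invertible cocycle coincide over a bialgebroid whose two canonical maps are both bijective. We extend this theorem to every left bialgebroid, without flatness assumptions, and determine the exact Hopf condition needed for each equivalence. We also extend their Connes–Moscovici construction. Finally, we construct a Hopf algebroid with bijective antipode that has a non-reversible comodule. It shows that their reversibility hypothesis cannot be omitted, and it settles negatively a question left open by Böhm and Brzeziński.

## 1. Introduction

### Setting

We work over a commutative ring $k$ and follow the notation of [HS]. Let $H$ be a left bialgebroid over $B$. Put $\bar B=B^{\rm op}$, and write $b=s(b)$ and $\bar b=t(b)$ for source and target. For a left $\bar B$-module $Q$ and a left $B$-module $V$, put
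$$Q\diamond V=Q\otimes V/\langle \bar bq\otimes v-q\otimes bv\rangle .$$
We write $\Delta(X)=X_1\diamond X_2$. Comodules are right comodules unless stated otherwise, with $\delta(q)=q_0\diamond q_1$. The canonical maps are
$$\lambda:H\otimes_{\bar B}H\to H\diamond H,\quad X\otimes Y\mapsto X_1\diamond X_2Y,$$
$$\mu:H\otimes_{B}H\to H\diamond H,\quad X\otimes Y\mapsto X_1Y\diamond X_2.$$
The bialgebroid is *left Hopf* if $\lambda$ is bijective, and *anti-left Hopf* if $\mu$ is. A comodule $Q$ is *reversible* if the map $\psi_Q:Q\otimes_{\bar B}H\to Q\diamond H$, $q\otimes Y\mapsto q_0\diamond q_1Y$, is bijective.

An *extension* is a comodule algebra $P$ together with an algebra map from $B$ to the coinvariants $N=P^{\rm co}$. It is *anti-Galois* if
$$\mathrm{can}:P\otimes_NP\to P\diamond H,\qquad p\otimes q\mapsto p_0q\diamond p_1$$
is bijective. An *integral* is a colinear, left $B$-linear map $j:H\to P$. It is a *normal basis* if $N\otimes_BH\to P$, $n\otimes X\mapsto nj(X)$, is bijective.

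### Previous results

For Hopf algebras, the equivalence of cleft extensions, Galois extensions with a normal basis, and crossed products with invertible cocycle is due to Doi–Takeuchi [DT] and Blattner–Montgomery [BM]. Böhm and Brzeziński [BB] proved it for Hopf algebroids with an antipode. Without an antipode, the best result I know is the following.

**Theorem** ([HS, Theorem 3.21]). *Let $k$ be a field, let $H$ be both left Hopf and anti-left Hopf, and let $B\subseteq N$. The following are equivalent.*

1. *$P$ is reversible and has an integral with an anti-skewed inverse (see §5).*
2. *$P$ is anti-Galois and has a normal basis.*
3. *$P$ is a crossed product $N\#_\sigma H$ with $\sigma$ invertible.*

Under the same two Hopf conditions, [HS, Theorem 4.12] constructs a Connes–Moscovici Hopf algebroid from a crossed product with invertible cocycle.

Reversibility is automatic under flatness assumptions, by a result of Chemla (see [HS25, §3.1]). A related question is left open in the corrected version of [BB, §2.4]: are there always functors identifying the comodules of the two constituent bialgebroids of a Hopf algebroid with antipode? They exist in all the examples known there.

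### New results

For an integral $j$ and a comodule $Q$, define
$$\kappa_Q:Q\otimes_{\bar B}P\to Q\diamond P,\qquad q\otimes p\mapsto q_0\diamond j(q_1)p .$$

**Definition.** The integral $j$ is a *cleaving* if $\kappa_H$ and $\kappa_P$ are bijective. An extension is *cleft* if it has a cleaving.

This makes sense over any bialgebroid. It is the classical notion when $B=k$, and it is condition (1) above whenever $\lambda$ and $\mu$ are bijective (§5). The maps $\kappa_Q$ occur in the proof of [HS, Lemma 4.6]. The idea of defining cleftness by the bijectivity of a map appears, under faithful flatness assumptions, in [HS24].

The map $\lambda$ is linear for the left $B$-actions
$$b\rightharpoonup(X\otimes Y)=X\otimes bY,\qquad b\rightharpoonup(X\diamond Y)=X\bar b\diamond Y .$$
The map $\mu$ is linear for left multiplication by $B$ on the first factors. Using these actions, put
$$\lambda_N=N\otimes_B\lambda,\qquad \mu_N=N\otimes_B\mu .$$

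**Theorem A.** *Let $H$ be any left bialgebroid and $P$ any extension.*

**(I)** *The following are equivalent.*

- (a) *$P$ is cleft.*
- (b) *$P$ has a normal basis, and multiplication $(H\otimes_{\bar B}P)^{\rm co}\otimes_NP\to H\otimes_{\bar B}P$ is bijective.*
- (c) *$P\cong N\#_\sigma H$ with $\sigma$ invertible, and $\lambda_N$ is bijective.*

**(II)** *The following are equivalent.*

- (b′) *$P$ has a normal basis and is anti-Galois.*
- (c′) *$P\cong N\#_\sigma H$ with $\sigma$ invertible, and $\mu_N$ is bijective.*

**(III)** *The crossed products with invertible cocycle are exactly the cleft extensions if and only if $H$ is left Hopf. They are exactly the anti-Galois extensions with a normal basis if and only if $H$ is anti-left Hopf.*

When $\lambda$ and $\mu$ are bijective, this gives the theorem of [HS]. Part (I) gives a three-way equivalence for all left Hopf algebroids, including ones to which neither [BB] nor [HS] applies.

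**Theorem B.** *Let $H$ be any left bialgebroid, and let $(\triangleright,\sigma)$ be an $N$-valued cocycle with inverse $\tau$. Write $s(n)t(m)[X]$ for the element $n\otimes X\diamond m$ of $L=N\otimes_BH\diamond N$. Then $L$ is a left bialgebroid over $N$, with*
$$[X]s(n)=s(X_1\triangleright n)[X_2],\qquad [X]t(n)=t(X_2\triangleright n)[X_1],$$
$$[X][Y]=s(\sigma(X_1,Y_1))\,t(\tau(X_3,Y_3))\,[X_2Y_2],$$
$$\Delta_L[X]=[X_1]\diamond_N[X_2],\qquad \varepsilon_L[X]=\varepsilon(X).$$
*If $H$ is left Hopf, so is $L$. If $H$ is anti-left Hopf, so is $L$. For $N=B$, both converses hold.*

For $N=B$ and the more restricted cocycles of Han–Majid, preservation of each Hopf condition is due to them [HM].

**Theorem C.** *There is a Hopf algebroid $H$ over a commutative $\mathbb Q$-algebra, with bijective antipode, that has the following properties.*

1. *Some $H$-comodule is not reversible.*
2. *There is an anti-Galois extension $P$ that contains $H$ as a comodule subalgebra but has no normal basis. It satisfies all of condition (1) of [HS] except reversibility, and $\kappa_H$ is bijective.*
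3. *There is no functor $\mathcal M^{H_L}\to\mathcal M^{H_R}$ between the comodule categories of the constituent bialgebroids that commutes both with the forgetful functors to vector spaces and with those from the Hopf algebroid comodules of [BB].*

Thus neither reversibility in [HS] nor the condition on $\kappa_P$ in our definition can be dropped.

## 2. Preliminaries

We use the following standard facts; see [HS25, §§2.1, 3.1]. Every comodule is a $\bar B$-bimodule satisfying
$$\delta(\bar aq\bar b)=q_0\diamond\bar aq_1\bar b,\qquad q_0\bar b\diamond q_1=q_0\diamond q_1b .$$
Colinear maps are $\bar B$-bilinear, and coinvariant elements commute with $\bar B$. Comodules form a monoidal category under $\otimes_{\bar B}$ with the diagonal coaction.

We identify left $\bar B$-modules with right $B$-modules. For a right $B$-module $W$, the *cofree* comodule $W\otimes_BH$ satisfies
$$(W\otimes_BH)^{\rm co}=W\otimes1\cong W,\qquad \operatorname{Hom}_{-B}(Q,W)\cong\operatorname{Hom}^H(Q,W\otimes_BH).\tag{2.1}$$
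Here $f$ corresponds to $q\mapsto f(q_0)\otimes q_1$. Both statements follow by applying the counit.

For a $B$-ring $N$, let $\mathcal A$ be the set of linear maps $f:H\to N$ with $f(a\bar bX)=af(X)b$. It is an algebra with product $(fg)(X)=f(X_1)g(X_2)$ and unit $\varepsilon$.

A *cocycle* [BB] is a pair of linear maps $\triangleright:H\otimes N\to N$ and $\sigma:H\otimes_{\bar B}H\to N$ such that $a_n=(-\triangleright n)$ and $\sigma_Y=\sigma(-,Y)$ lie in $\mathcal A$ and:

- (C1) $X\triangleright1=\varepsilon(X)$, $\ 1\triangleright n=n$, and $X\triangleright(mn)=(X_1\triangleright m)(X_2\triangleright n)$;
- (C2) $\sigma(X,1)=\sigma(1,X)=\varepsilon(X)$ and $\sigma(X,bY)=(X_1\triangleright b)\sigma(X_2,Y)$;
- (C3) $\sigma(X_1,Y_1)(X_2Y_2\triangleright m)=(X_1\triangleright(Y_1\triangleright m))\sigma(X_2,Y_2)$;
- (C4) $\sigma(X_1,Y_1)\sigma(X_2Y_2,Z)=(X_1\triangleright\sigma(Y_1,Z_1))\sigma(X_2,Y_2Z_2)$.

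We use the following result on arbitrary left bialgebroids from [BB, §4], recalled in [HS, Lemma 3.18]. Given (C1) and (C2), the product
$$(n\otimes X)(m\otimes Y)=n(X_1\triangleright m)\sigma(X_2,Y_1)\otimes X_3Y_2$$
on $N\otimes_BH$ is associative if and only if (C3) and (C4) hold. It then defines an extension $N\#_\sigma H$ with normal basis $j(X)=1\otimes X$. Conversely, every extension with a normal basis $j$ satisfying $j(1)=1$ has this form. The cocycle is
$$X\triangleright n=\pi(j(X)n),\qquad \sigma(X,Y)=\pi(j(X)j(Y)),$$
where $\pi(nj(X))=n\varepsilon(X)$.

Define $e_b\in\mathcal A$ by $e_b(X)=\varepsilon(Xb)$. Then $(e_bf)(X)=f(Xb)$ and $(fe_b)(X)=f(X\bar b)$. Both $b\mapsto e_b$ and $n\mapsto a_n$ are algebra maps, and
$$\sigma_{bY}=a_b\sigma_Y,\qquad \sigma_{\bar bY}=\sigma_Ye_b.\tag{2.2}$$
In this notation the definition of [BB] and [HS, Definition 3.16] reads as follows. The cocycle is *invertible* if there is a linear map $Y\mapsto\tau_Y=\tau(-,Y)\in\mathcal A$ with
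$$\tau_{bY}=e_b\tau_Y,\qquad \tau_{\bar bY}=\tau_Ya_b,\qquad \sigma_{Y_1}\tau_{Y_2}=a_{\varepsilon(Y)},\qquad \tau_{Y_1}\sigma_{Y_2}=e_{\varepsilon(Y)}.\tag{2.3}$$
These identities and (C2) give $\tau(X,1)=\tau(1,X)=\varepsilon(X)$.

## 3. Cleavings and normal bases

A *Hopf module* is a right $P$-module in the category of comodules. It is *induced* if it is isomorphic to $W\otimes_NP$ for some right $N$-module $W$.

Let $j$ be an integral. Then $\kappa_Q$ is a morphism from the free Hopf module $Q\otimes_{\bar B}P$ to the induced Hopf module $Q\diamond P=(Q\diamond N)\otimes_NP$. It is natural in $Q$, and
$$\kappa_{W\otimes_BH}=W\otimes_B\kappa_H.\tag{3.1}$$

**Lemma 3.1.** *A cleaving is a normal basis.*

*Proof.* Let $m:P\otimes_{\bar B}P\to P$ be multiplication. The map $r=m\kappa_P^{-1}:P\diamond P\to P$ is a left $N$-linear morphism of Hopf modules. Put $\pi(p)=r(p\diamond1)$. Since $p\diamond 1$ is coinvariant, $\pi$ is a left $N$-linear map $P\to N$. We have $r(p\diamond q)=\pi(p)q$, and hence
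$$\pi(\bar bp)=\pi(p)b,\qquad p=r\kappa_P(p\otimes1)=\pi(p_0)j(p_1).$$
For $p=j(X)$ this gives $\pi(j(X_1))j(X_2)=\varepsilon(X_1)j(X_2)$. So the two maps $H\diamond P\to P$ sending $X\diamond q$ to $\pi(j(X))q$ and to $\varepsilon(X)q$ agree on the image of $\kappa_H$. As $\kappa_H$ is surjective, $\pi j=\varepsilon$. Therefore $p\mapsto\pi(p_0)\otimes p_1$ is inverse to $n\otimes X\mapsto nj(X)$. ∎

If $j$ is a normal basis, right multiplication by $j(1)$ is bijective on $N$ by (2.1), so $j(1)$ is a unit. The integral $j(-)j(1)^{-1}$ is again a normal basis. Passing to it composes $\kappa_Q$ with the bijection $q\otimes p\mapsto q\otimes j(1)^{-1}p$. We therefore normalize normal bases and cleavings by $j(1)=1$.

Call a morphism $f:M\to M'$ of Hopf modules a *reflection* if $M'$ is induced and $\operatorname{Hom}(f,I)$ is bijective for every induced $I$. By Yoneda's lemma in the category of induced Hopf modules, *a reflection is bijective if and only if its source is induced.*

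**Lemma 3.2.** *Let $j$ be a normal basis.*

1. *A Hopf module $M$ is induced if and only if multiplication $c_M:M^{\rm co}\otimes_NP\to M$ is bijective.*
2. *Every $\kappa_Q$ is a reflection.*

*Proof.* As a comodule, $W\otimes_NP\cong W\otimes_BH$. Its coinvariants are $W$ by (2.1), which proves (1).

For the same reason, the Hopf module maps $Q\diamond P\to W\otimes_NP$ are the maps
$$q\diamond p\mapsto f(q)\otimes p$$
for a unique $f\in\operatorname{Hom}_{-B}(Q,W)$. By freeness and (2.1), the Hopf module maps $Q\otimes_{\bar B}P\to W\otimes_NP$ are the maps
$$q\otimes p\mapsto f(q_0)\otimes j(q_1)p$$
for a unique such $f$. Precomposition with $\kappa_Q$ takes the first map to the second. This proves (2). ∎

*Proof of* (a) ⇔ (b) *in Theorem A.* Either condition provides a normal basis $j$. By (3.1), a normal basis is a cleaving exactly when $\kappa_H$ is bijective. By Lemma 3.2, this holds exactly when $c_{H\otimes_{\bar B}P}$ is bijective. ∎

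## 4. Proof of Theorem A

Throughout this section $P=N\#_\sigma H$, with $\sigma$ not assumed invertible. Define right actions of $\mathcal A$ and of $H$ on $P$ by
$$(nj(X))\cdot f=nf(X_1)j(X_2),\qquad (nj(X))\circ Y=nj(XY).$$
By (2.1), every left $N$-linear colinear endomorphism of $P$ is $p\mapsto p\cdot f$ for a unique $f\in\mathcal A$. The action $\circ$ is a colinear map $P\otimes_{\bar B}H\to P$. The product formula gives
$$p\cdot a_n=pn,\qquad p\cdot e_b=p\circ b,\qquad p\,j(Y)=(p\cdot\sigma_{Y_1})\circ Y_2.\tag{4.1}$$

For a right $\mathcal A$-module $W$, let $W_a$ and $W_e$ be the right $B$-modules obtained through $b\mapsto a_b$ and $b\mapsto e_b$. By (2.2) there is a well-defined map
$$\xi_W:W_a\otimes_BH\to W_e\otimes_BH,\qquad w\otimes Y\mapsto w\cdot\sigma_{Y_1}\otimes Y_2 .$$

**Lemma 4.1.** *If $\sigma$ is invertible, every $\xi_W$ is bijective. If $\xi_P$ is bijective, $\sigma$ is invertible.*

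*Proof.* By (2.3), the inverse of $\xi_W$ is $w\otimes Y\mapsto w\cdot\tau_{Y_1}\otimes Y_2$.

For the converse we follow [HS, Proposition 3.19]. The map $\xi_P$ is left $N$-linear. It is colinear for the coaction on the factor $P$, and also for the coaction on the factor $H$. Its inverse has the same properties. Hence
$$p\mapsto(P\otimes\varepsilon)\xi_P^{-1}(p\otimes Y)$$
is left $N$-linear and colinear, so it equals $p\mapsto p\cdot\tau_Y$ for a unique $\tau_Y\in\mathcal A$.

Colinearity in the factor $H$ gives $\xi_P^{-1}(p\otimes Y)=p\cdot\tau_{Y_1}\otimes Y_2$. The first identity of (2.3) follows from $p\otimes bY=p\cdot e_b\otimes Y$. The second follows from left $\bar B$-linearity in the factor $H$. The last two follow by applying $P\otimes\varepsilon$ to $\xi_P^{-1}\xi_P=\mathrm{id}$ and $\xi_P\xi_P^{-1}=\mathrm{id}$. ∎

**Lemma 4.2.** *If $\kappa_H$ is bijective, then $\sigma$ is invertible.*

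*Proof.* Put $\theta(Y)=Y^+\otimes Y^-=\kappa_H^{-1}(Y\diamond1)$. This is a coinvariant element of $H\otimes_{\bar B}P$, and
$$\theta(bY)=bY^+\otimes Y^-,\qquad \theta(\bar bY)=Y^+\otimes Y^-b,\qquad \theta(Y_1)j(Y_2)=Y\otimes1.\tag{4.2}$$
The map $p\mapsto(p\circ Y^+)Y^-$ is the composite
$$P\xrightarrow{\ p\mapsto p\otimes\theta(Y)\ }P\otimes_{\bar B}H\otimes_{\bar B}P\xrightarrow{\ \circ\otimes P\ }P\otimes_{\bar B}P\to P$$
of left $N$-linear colinear maps. So it equals $p\mapsto p\cdot\tau_Y$ for a unique $\tau_Y\in\mathcal A$. Now (4.2) gives the first two identities of (2.3), together with
$$(p\cdot\tau_{Y_1})\,j(Y_2)=p\circ Y.\tag{4.3}$$

By (4.1) and (4.3), $p\,j(Y)=(p\cdot\sigma_{Y_1}\tau_{Y_2})j(Y_3)$. Thus the two maps $H\diamond P\to P$ sending $Y\diamond q$ to $(p\cdot\sigma_{Y_1}\tau_{Y_2})q$ and to $p\varepsilon(Y)q$ agree on the image of $\kappa_H$. They are therefore equal, which is the third identity.

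For $p=j(X)$, equation (4.3) reads $\tau(X_1,Y_1)j(X_2)j(Y_2)=j(XY)$. Applying $\pi$ gives the fourth identity. ∎

The next lemma compares the twisted multiplication of $P$ with the untwisted action $\circ$.

**Lemma 4.3.** *Suppose $\sigma$ is invertible. Then $\kappa_H$ is bijective if and only if $\lambda_N$ is.*

*Proof.* Put $M=H\otimes_{\bar B}P$ and $W=M^{\rm co}$. The algebra $\mathcal A$ acts on the second factor of $M$ by colinear maps, so $W$ is an $\mathcal A$-submodule.

The action $\circ$ on the second factor makes the same comodule into a Hopf module $M^\circ$ over the extension $H$, whose coinvariant algebra is $B$. By (4.1), the two multiplication maps are
$$c_M:W_a\otimes_BH\to M,\quad w\otimes Y\mapsto w\,j(Y),$$
$$c_{M^\circ}:W_e\otimes_BH\to M,\quad w\otimes Y\mapsto w\circ Y,$$
and $c_M=c_{M^\circ}\xi_W$. Since $\xi_W$ is bijective, Lemma 3.2 shows that $\kappa_H$ is bijective if and only if $M^\circ$ is induced.

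Now work with Hopf modules over the extension $H$, with normal basis $\mathrm{id}$. Lemma 3.2 says that $\lambda$ is a reflection. The action $\rightharpoonup$ is by Hopf module endomorphisms, so for every induced $I$ the map
$$\operatorname{Hom}(\lambda_N,I)=\operatorname{Hom}_{-B}\bigl(N,\operatorname{Hom}(\lambda,I)\bigr)$$
is bijective. The target of $\lambda_N$ is induced, because $\rightharpoonup$ acts only on the first factor of $H\diamond H$. Thus $\lambda_N$ is a reflection. Its source is $H\otimes_{\bar B}(N\otimes_BH)=M^\circ$. Hence $\lambda_N$ is bijective if and only if $M^\circ$ is induced. ∎

Lemmas 3.1, 4.2 and 4.3, together with (3.1), prove (a) ⇔ (c). This completes part (I).

*Proof of part* (II). Identify $P\otimes_NP$ with $P_a\otimes_BH$. The map $\mu_N$ is
$$P_e\otimes_BH\to P\diamond H,\qquad p\otimes Y\mapsto(p_0\circ Y)\diamond p_1 .$$
By (4.1), $\mathrm{can}=\mu_N\xi_P$. In view of Lemma 4.1, it suffices to show that if $\mathrm{can}$ is bijective, then so is $\mu_N$.

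We first use the pentagon argument of [HS24]; compare [S]. For every left $P$-module $Z$, the map $\mathrm{can}\otimes_PZ:P\otimes_NZ\to Z\diamond H$ is bijective. Take $Z=P\diamond H$, with $p(q\diamond Y)=p_0q\diamond p_1Y$. This gives a bijection
$$\alpha:P\otimes_N(P\diamond H)\to P\diamond H\diamond H,\qquad p\otimes(q\diamond Y)\mapsto p_0q\diamond p_1Y\diamond p_2 .$$
Since $\mathrm{can}(p\otimes\bar bq)=p_0q\diamond p_1b$, tensoring $\mathrm{can}$ with $H$ over $B$ gives another bijection
$$\beta:P\otimes_N(P\diamond H)\to P\diamond(H\otimes_BH),\qquad p\otimes(q\diamond Y)\mapsto p_0q\diamond(p_1\otimes Y).$$
We have $\alpha=(P\diamond\mu)\beta$. So $P\diamond\mu=N\otimes_B(H\diamond\mu)$ is bijective.

The map $\mu$ is colinear for the left coactions $X\otimes Y\mapsto X_1Y_1\diamond(X_2\otimes Y_2)$ and $\Delta\diamond H$. These coactions and the counit exhibit $\mu$ as a retract of $H\diamond\mu$ among morphisms of left $B$-modules. Hence $\mu_N$ is a retract of a bijection, and is bijective. ∎

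*Proof of part* (III). Sufficiency follows from (I) and (II). For necessity take $P=H$. This is the crossed product with $N=B$, $X\triangleright b=\varepsilon(Xb)$ and $\sigma(X,Y)=\tau(X,Y)=\varepsilon(XY)$. Here $\lambda_N=\lambda$ and $\mu_N=\mu$. ∎

**Corollary 4.4.** *Suppose $H$ has a cleft extension for which $B\to N$ is a pure monomorphism of right $B$-modules, for example a split one. Then $H$ is left Hopf.*

*Proof.* Purity says that $V\to N\otimes_BV$ is injective for every left $B$-module $V$. So $N\otimes_B-$ reflects isomorphisms, and Theorem A(I) applies. ∎

## 5. Comparison with earlier definitions

If $B=k$, then $\kappa_H$ is bijective exactly when $j$ has a convolution inverse $j^{-1}$. In that case $q\otimes p\mapsto q_0\otimes j^{-1}(q_1)p$ inverts every $\kappa_Q$. So our definition is the classical one.

Now let $\lambda$ and $\mu$ be bijective, and write
$$X_+\otimes X_-=\lambda^{-1}(X\diamond1),\qquad X_{[+]}\otimes X_{[-]}=\mu^{-1}(1\diamond X).$$
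An *anti-skewed inverse* of $j$ is a linear map $\rho:H\to P$ with $\rho(\bar aXb)=\bar a\rho(X)b$ and
$$j(X_+)\rho(X_-)=\varepsilon(X),\qquad \rho(X_{[+]})j(X_{[-]})=\overline{\varepsilon(X)}.$$

**Proposition 5.1.** *If $\lambda$ and $\mu$ are bijective, then $P$ is cleft if and only if it is reversible and has an integral with an anti-skewed inverse.*

*Proof.* Suppose $\rho$ is given and $Q$ is reversible. Write $q_{[0]}\otimes q_{[-1]}=\psi_Q^{-1}(q\diamond1)$. The last two displayed equations in the proof of [HS, Lemma 4.6] show that $q\diamond p\mapsto q_{[0]}\otimes\rho(q_{[-1]})p$ inverts $\kappa_Q$. Apply this to $Q=H$ and $Q=P$.

Conversely, let $j$ be a normalized cleaving. Then $P$ is cofree, so it is reversible because $\lambda$ is bijective. The bijection $\kappa_H$ is colinear for the left coactions on the first factors. Hence the left coinvariants of $H\otimes_{\bar B}P$ are $1\otimes P\cong P$.

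The map $H\otimes_BH\to H\otimes_{\bar B}P$, $X\otimes Y\mapsto X\theta(Y)$, is left colinear, and $X_{[+]}\otimes X_{[-]}$ is left coinvariant. We can therefore define $\rho$ by
$$1\otimes\rho(X)=X_{[+]}\theta(X_{[-]}).$$
It has the required linearity by (4.2), since $\mu^{-1}(1\diamond\bar aXb)=\bar aX_{[+]}\otimes\bar bX_{[-]}$. The translation map identities of [HS, §2.1] and (4.2) give
$$X_+\otimes\rho(X_-)=X_{1+}X_{1-}\theta(X_2)=\theta(X),$$
$$1\otimes\rho(X_{[+]})j(X_{[-]})=X_{[+]}\theta(X_{[-]1})j(X_{[-]2})=X_{[+]}X_{[-]}\otimes1=1\otimes\overline{\varepsilon(X)}.$$
Applying $(\varepsilon\diamond P)\kappa_H$ to the first line gives $j(X_+)\rho(X_-)=\varepsilon(X)$. ∎

**Example 5.2.** Let $K$ be a Hopf algebra over a field with non-bijective antipode [T]. It is left Hopf but not anti-left Hopf, and the reverse holds for $K^{\rm cop}$. So neither of the classes in (I) and (II) contains the other in general.

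Next, let $U$ be the enveloping algebra of the Lie–Rinehart algebra $k\xi$ over $B=k[x,y]/(x,y)^2$, where $\xi=y\partial_x$ [KR]. Then $K\otimes U$ is left Hopf but not anti-left Hopf. It also has no antipode in the sense of [BB]. An antipode would give a right action of $K\otimes U$ on $B$ extending multiplication, and the relation $\xi x=y$ in $U$ would force $y\in Bx$. So Theorem A applies to $K\otimes U$, while the equivalence theorems of [BB] and [HS] do not.

## 6. Proof of Theorem B

**The algebra.** For a comodule $Q$, put $\Lambda Q=Q\diamond N$. It is a left $\mathcal A$-module by $f\cdot(q\diamond n)=q_0\diamond f(q_1)n$, and $e_b\cdot(q\diamond n)=q\bar b\diamond n$. It is an $\bar N$-bimodule by
$$\bar m(q\diamond n)=q\diamond nm,\qquad z\bar m=a_m\cdot z .$$
We identify
$$\Lambda(Q\otimes_{\bar B}Q')=Q'\diamond{}_e(\Lambda Q),\qquad \Lambda Q\otimes_{\bar N}\Lambda Q'=Q'\diamond{}_a(\Lambda Q)$$
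by $(q\otimes q')\diamond n\mapsto q'\diamond(q\diamond n)$ and $z\otimes(q'\diamond1)\mapsto q'\diamond z$. By (2.2) and (2.3), the map $q'\diamond z\mapsto q_0'\diamond\sigma_{q_1'}\cdot z$ is a bijection $\phi$ from the first space to the second. Its inverse is $q'\diamond z\mapsto q'_0\diamond\tau_{q'_1}\cdot z$. Explicitly,
$$\phi((q\otimes q')\diamond n)=(q_0\diamond\sigma(q_1,q_1')n)\otimes(q_0'\diamond1).$$

The map $\phi$ is natural and left $\bar N$-linear. Multiplying by $\bar m$ on the right, before or after applying $\phi$, replaces $\sigma(q_1,q_1')$ by the two sides of (C3). So $\phi$ is right $\bar N$-linear.

The two iterates of $\phi$ send $(q\otimes q'\otimes q'')\diamond n$ to
$$(q_0\diamond xn)\otimes(q_0'\diamond1)\otimes(q_0''\diamond1),$$
where $x$ is the left or the right side of (C4) at $(q_1,q_1',q_1'')$. So they agree. By (C1) and (C2), $\Lambda\bar B=\bar N$ and $\phi$ respects the unit constraints.

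Thus $\Lambda$ is a strong monoidal functor to $\bar N$-bimodules. For $P=N\#_\sigma H$, the space $L=\Lambda P$ is therefore an $\bar N$-ring, with
$$(p\diamond n)(q\diamond m)=p_0q_0\diamond\tau(p_1,q_1)(p_2\triangleright m)n.\tag{6.1}$$
Put $s(n)=n\diamond1$, $t(n)=1\diamond n$ and $[X]=j(X)\diamond1$. Then (6.1) shows that $s$ is an algebra map commuting with $t$, and it gives the relations of Theorem B.

**The bialgebroid axioms.** The coring $L$ is the base extension of $H$ along $B\to N$. Identify $L\diamond_NL$ with $P\diamond P\diamond N$. Then
$$\Delta_L(p\diamond n)=p_0\diamond j(p_1)\diamond n,\qquad \varepsilon_L(p\diamond n)=\pi(p)n .$$
Both maps are left $N\otimes\bar N$-linear and unital. The image of $\Delta_L$ lies in the Takeuchi product because
$$p_0\diamond(p_1\triangleright m)j(p_2)=p_0\diamond j(p_1)m .$$

It suffices to check multiplicativity on the products $(p\diamond1)t(m)$ and $(p\diamond1)(q\diamond1)$. For the first, both sides equal $p_0\diamond j(p_1)\diamond(p_2\triangleright m)$. For the second, note that (4.1) and (2.3) imply (4.3). Hence
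$$\begin{aligned}\Delta_L(p\diamond1)\Delta_L(q\diamond1)&=p_0q_0\diamond\tau(p_1,q_1)j(p_2)j(q_2)\diamond\tau(p_3,q_3)\\&=p_0q_0\diamond j(p_1q_1)\diamond\tau(p_2,q_2)=\Delta_L\bigl((p\diamond1)(q\diamond1)\bigr).\end{aligned}$$

For the counit, $\varepsilon_L([X]s(m))=X\triangleright m=\varepsilon_L([X]t(m))$. For $\ell=nj(Y)\diamond m$ we get
$$\varepsilon_L([X]\ell)=(a_n\sigma_{Y_1}\tau_{Y_2}a_m)(X)=X\triangleright\varepsilon_L(\ell).$$
So $L$ is a left bialgebroid.

**The Hopf conditions.** The first canonical map of $L$ is
$$(p\diamond n)\otimes(q\diamond1)\mapsto p_0\diamond j(p_1)q_0\diamond\tau(p_2,q_1)n .$$
This is $\Lambda(\kappa_P)\phi^{-1}$. If $H$ is left Hopf, then $\kappa_P$ is bijective by Lemma 4.3 and (3.1), so $L$ is left Hopf. If $N=B$, then $\Lambda(\kappa_P)$ identifies with $\kappa_H$, and Lemma 4.3 gives the converse.

Finally, the associative algebra $\Lambda H$ has product
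$$(X\diamond n)(Y\diamond m)=X_1Y_1\diamond\tau(X_2,Y_2)(X_3\triangleright m)n .$$
This is the crossed product formula for $H^{\rm cop}$, $\bar N$ and $(\triangleright,\tau)$. These data satisfy (C1) and (C2), so they form a cocycle by §2. By (2.2) and (2.3), its inverse is $\sigma$. The formulas of Theorem B show that its bialgebroid is $L^{\rm cop}$. A bialgebroid is anti-left Hopf exactly when its coopposite is left Hopf, so the remaining assertions follow. ∎

## 7. Proof of Theorem C

Following Böhm and Szlachányi [BS], a *bijective antipode* is an algebra anti-automorphism $S$ with $St=s$ and
$$S(X_1)_1X_2\diamond S(X_1)_2=1\diamond S(X),\qquad S^{-1}(X_2)_1\diamond S^{-1}(X_2)_2X_1=S^{-1}(X)\diamond1.\tag{7.1}$$
Its existence implies that $\lambda$ and $\mu$ are bijective. It also gives a constituent right bialgebroid $H_R$ over $R=\bar B$, with $s_R=t$ and $t_R=S^{-1}t$. See [BS] or [HS, Appendix A].

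### Step 1: an auxiliary Hopf algebroid

Let $k=\mathbb Q$, let $G=S_3$, and let $V$ be the two-dimensional irreducible representation of $G$. Put
$$\mathfrak m=V\otimes k[z,z^{-1}],\qquad B=k\oplus\mathfrak m,\qquad \mathfrak m^2=0 .$$
Let $\omega$ be the automorphism of $B$ that multiplies $\mathfrak m$ by $z$. It commutes with the action $b\mapsto g(b)$ of $G$.

Let $\Gamma=G\times\langle u\rangle$, where $u$ has order two and acts trivially on $B$. Let $\chi$ be the character of $\Gamma$ with $\chi(G)=1$ and $\chi(u)=-1$. Theorem B, for $k\Gamma$ with the trivial cocycle, gives the bialgebroid
$$\tilde H=(B\otimes\bar B)\rtimes\Gamma,\qquad \Delta(a\bar bg)=ag\diamond\bar bg,\qquad \varepsilon(a\bar bg)=ab .$$
Define an anti-automorphism of $\tilde H$ by
$$S(a)=\overline{\omega^{-1}(a)},\qquad S(\bar b)=b,\qquad S(g)=\chi(g)g^{-1}.$$
For $X=a\bar bg$, the left sides of (7.1) are
$$\chi(g)\,\overline{g^{-1}(b)}\diamond g^{-1}\overline{\omega^{-1}(a)}\qquad\text{and}\qquad \chi(g)\,g^{-1}\omega(b)\diamond g^{-1}(a).$$
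Moving $\overline{g^{-1}(b)}$ and $g^{-1}(a)$ across $\diamond$ gives the right sides. So $S$ is a bijective antipode.

### Step 2: the quotient $H$

Let $H_+$ and $H_-$ be the algebras $kG\oplus\mathfrak m$, with $\mathfrak m^2=0$, in which
$$grh=g(r)\ \text{ in }H_+,\qquad grh=h^{-1}(r)\ \text{ in }H_-\qquad(g,h\in G,\ r\in\mathfrak m).$$
Put $H=H_+\times H_-$. There is a surjective algebra map $\tilde H\to H$ given by
$$g\mapsto(g,g),\qquad u\mapsto(1,-1),\qquad r\mapsto(r,r),\qquad \bar r\mapsto(r,\omega(r)).$$
Put $u_\pm=(1\pm u)/2$. The kernel $J$ is generated by the elements
$$u_+(\bar r-r),\qquad u_+(rg-r),\qquad u_-(\bar r-\omega(r)),\qquad u_-(gr-r),\tag{7.2}$$
for $r\in\mathfrak m$ and $g\in G$. Indeed, these elements lie in $J$, and modulo them each $u_\pm\tilde H$ is spanned by $u_\pm G$ and $u_\pm\mathfrak m$.

*The counit descends.* The algebra $\tilde H$ acts on $B$ by $X\cdot b=\varepsilon(Xb)$. The elements $u_-$, $\bar r-r$ and $rg-r$ act as zero. So $\varepsilon(J)=0$.

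*The antipode descends.* The maps
$$H_+\to H_-:\ g\mapsto g^{-1},\ r\mapsto r,\qquad\quad H_-\to H_+:\ g\mapsto g^{-1},\ r\mapsto\omega^{-1}(r)$$
define an anti-automorphism of $H$. It agrees with $S$ on the images of $g$, $u$, $r$ and $\bar r$.

*The coproduct descends.* The coproduct induces an algebra map $D$ from $\tilde H$ to the Takeuchi product inside
$$H\diamond H=\bigoplus_{\alpha,\beta\in\{+,-\}}H_\alpha\diamond H_\beta .$$
We show that $D$ kills (7.2). The element $D(u_+)$ is supported in the summands $(++)$ and $(--)$, and $D(u_-)$ in $(+-)$ and $(-+)$. The balancing relation is
$$X\diamond rY=\begin{cases}rX\diamond Y,&X\in H_+,\\ \omega(r)X\diamond Y,&X\in H_-.\end{cases}$$

- **Summand $(--)$.** Put $\langle r\rangle=1\diamond r=\omega(r)\diamond1$. Right multiplication by $g$ in the first factor sends $\langle r\rangle$ to $\langle g^{-1}(r)\rangle$. So does right multiplication by $g$ in the second factor. These two actions commute, so $\langle(gh-hg)(r)\rangle=0$ for all $g,h\in G$. For distinct transpositions $g,h$, the operator $(gh-hg)^2$ equals $-3$ on $V$. Hence $\langle r\rangle=0$ for every $r$. Thus $D(r)$ and $D(\bar r)$ vanish in this summand, and so do the images of the first two elements of (7.2).

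- **Summand $(++)$.** We have $1\diamond\bar r=1\diamond r=r\diamond1$ and
$$rg\diamond g=r\diamond g=1\diamond rg=1\diamond r=r\diamond1 .$$

- **Summand $(+-)$.** We have $1\diamond\bar r=1\diamond\omega(r)=\omega(r)\diamond1$ and
$$gr\diamond g=g(r)\diamond g=1\diamond g(r)g=1\diamond r=r\diamond1 .$$

- **Summand $(-+)$.** We have $1\diamond\bar r=1\diamond r=\omega(r)\diamond1$ and
$$gr\diamond g=r\diamond g=1\diamond\omega^{-1}(r)g=1\diamond\omega^{-1}(r)=r\diamond1 .$$

So $D(J)=0$. All the axioms pass to the quotient, and $H$ is a Hopf algebroid over $B$ with bijective antipode.

### Step 3: the three assertions

Let $I=V\otimes k[z]\subset\mathfrak m$. This is a $G$-stable ideal of $B$ with $\omega(I)\subsetneq I$. Inside $H_+\times H_-$ we have two-sided ideals
$$\bar IH=I\times\omega(I)\ \subsetneq\ I\times I=IH.\tag{7.3}$$

**(1)** Let $Q=\bar B/\bar I$, so that $Q\diamond H=H/IH$. Since $\bar I\subseteq IH$, the coaction $\bar b\mapsto1\diamond\bar b$ of $\bar B$ descends to $Q$. The map $\psi_Q$ is the projection $H/\bar IH\to H/IH$. By (7.3) it is not injective, so $Q$ is not reversible.

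**(2)** For $r\in I$, the element $\Delta(\bar rX)=X_1\diamond\bar rX_2$ vanishes in $(H/\bar IH)\diamond H$, because $\bar rX_2\in IH$. So $H/\bar IH$ is a comodule algebra. Put
$$P=H\times H/\bar IH,$$
and let $j:H\to P$ be the diagonal map. It is an injective colinear algebra map, and we embed $B$ in $N$ by $js$.

Since $X_+X_-=\varepsilon(X)$ and $X_{[+]}X_{[-]}=\overline{\varepsilon(X)}$, the map $j$ is its own anti-skewed inverse. Moreover, $\kappa_H=\lambda\otimes_HP$ is bijective.

The idempotent $f=(0,1)$ lies in $N$, so $P=j(H)N$. Hence $j\otimes P:H\otimes_BP\to P\otimes_NP$ is surjective. Its composite with $\mathrm{can}$ is the bijection $\mu\otimes_HP$. So $P$ is anti-Galois.

Suppose $P$ had a normal basis, or were merely cofree as a comodule. Then $\kappa_P$ would be bijective by (3.1), and $j$ would be a cleaving. Lemma 3.1 would give a left $N$-linear map $\pi:P\to N$ with $\pi j=\varepsilon$. Take $r\in I\setminus\omega(I)$. Since $fj(\bar r)=0$, we would get
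$$0=\pi(fj(\bar r))=f\,j(r)=(0,\ r+\bar IH).$$
This is impossible, because $r$ maps to $(r,r)\in H$, which does not lie in $I\times\omega(I)$.

**(3)** Suppose such a functor exists, and apply it to the projection $\bar B\to Q$. Its source is the unit Hopf algebroid comodule $R$, whose $H_R$-coaction is $a\mapsto1\otimes s_R(a)$. This coaction would therefore descend to $Q$. Since $Q\otimes_RH=H/Ht_R(\bar I)$, this means
$$\bar I\subseteq H\,S^{-1}(\bar I).$$
Applying $S$ gives $I\subseteq\bar IH$, which contradicts (7.3). ∎

**Remark.** The appendix of [HS] asserts that a bijective antipode makes every comodule reversible. Theorem C shows that this fails for comodules of the left bialgebroid alone. The comparison made there needs reversibility as a hypothesis, or the comodules with two compatible coactions used in the corrected version of [BB]. The main theorem of [HS] assumes reversibility and is not affected.

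## References

- [BB] G. Böhm and T. Brzeziński, *Cleft extensions of Hopf algebroids*, Appl. Categ. Structures 14 (2006), 431–469; corrected version, arXiv:math/0510253.
- [BM] R. J. Blattner and S. Montgomery, *Crossed products and Galois extensions of Hopf algebras*, Pacific J. Math. 137 (1989), 37–54.
- [BS] G. Böhm and K. Szlachányi, *Hopf algebroids with bijective antipodes: axioms, integrals, and duals*, J. Algebra 274 (2004), 708–750.
- [DT] Y. Doi and M. Takeuchi, *Cleft comodule algebras for a bialgebra*, Comm. Algebra 14 (1986), 801–817.
- [HM] X. Han and S. Majid, *Hopf–Galois extensions and twisted Hopf algebroids*, arXiv:2205.11494.
- [HS] X. Han and P. Schauenburg, *Cleft extensions for Hopf algebroids without antipodes*, arXiv:2608.14064.
- [HS24] X. Han and P. Schauenburg, *Hopf Galois extensions of Hopf algebroids*, arXiv:2406.11058.
- [HS25] X. Han and P. Schauenburg, *Hopf biGalois theory for Hopf algebroids*, arXiv:2510.17298.
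- [KR] U. Krähmer and A. Rovi, *A Lie–Rinehart algebra with no antipode*, Comm. Algebra 43 (2015), 4049–4053.
- [S] P. Schauenburg, *A bialgebra that admits a Hopf–Galois extension is a Hopf algebra*, Proc. Amer. Math. Soc. 125 (1997), 83–85.
- [T] M. Takeuchi, *Free Hopf algebras generated by coalgebras*, J. Math. Soc. Japan 23 (1971), 561–582.
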